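\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ptl}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Isoperimetric regions in ellipsoids with three distinct axes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isoperimetric problem, ellipsoid, constant geodesic curvature}
\subjclass[2020]{49Q20, 49Q10, 53A05}

\begin{abstract}
We solve the isoperimetric problem on every ellipsoid in $\mathbb{R}^3$ with
three distinct axes, for every value of the area. Up to half of the total area
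there are exactly two solutions. They are disks around the two ends of the
longest axis, symmetric with respect to the two principal planes containing
that axis. Each of the two families is nested.
\end{abstract}

\maketitle

\section*{Introduction}

An \emph{isoperimetric region} in a compact Riemannian surface is a set with
the least perimeter among those of the same area. Such regions always exist,
and they are bounded by curves of constant geodesic curvature. To identify them
is a different matter, and the classical complete answers concern surfaces with
constant curvature or with a continuous group of isometries.

Here we treat the ellipsoid with semiaxes $a>b>c>0$, whose isometry group is
finite. We construct a nested family of disks with constant geodesic curvature
boundary, which we call \emph{caps}. They grow from an end of the longest axis
to a half of the ellipsoid. Our main result, Theorem~\ref{th:main}, says that
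the caps, their mirror images and the complements of these sets are exactly
the isoperimetric regions. There is no restriction on the semiaxes or on the
area.

Benjamini and Cao~\cite{bc} solved the problem on the paraboloid of revolution,
and Morgan, Hutchings and Howards~\cite{mhh} on more general surfaces of
revolution with decreasing curvature. Ritor\'e~\cite{r} studied the constant
geodesic curvature curves of rotationally symmetric surfaces, and his
classification covers both prolate and oblate ellipsoids of revolution. For
three distinct axes, we know of results only in extreme cases. Solutions of
small area are almost round and lie near a maximum of the curvature
(see~\cite{n}). Engelstein, Marcuccio, Maurmann and Pritchard~\cite{emmp}
proved that the shortest principal ellipse is the best way to bisect the area.
The degenerate case $c=0$ is closely related to the relative problem in a
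planar ellipse, solved by Andrews and Bryan~\cite[Theorem~8]{ab}.

On a surface of revolution, the equations of a constant geodesic curvature
curve have a first integral. We have no such tool here, and we use the
Joachimsthal integral of the geodesics normal to the curve. The integrability
of the geodesic flow was used by Itoh and Kiyohara~\cite{ik} to describe Jacobi
fields and cut loci on ellipsoids. In our case it shows that every curve
parallel to the boundary of a cap has monotone curvature between consecutive
planes of symmetry. This is enough to carry out a version of circular
symmetrization~\cite{ps} along those parallel curves, although they are not
orbits of isometries. We combine it with two-point symmetrization~\cite{bt}.

The paper is arranged as follows. Section~\ref{sec:prelim} contains the
identities on the ellipsoid and the general properties of minimizers that we
need. In Section~\ref{sec:parallel} we compute how the curvature varies along a
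parallel curve. The caps are constructed and studied in Section~\ref{sec:caps},
and the symmetrization is described in Section~\ref{sec:sym}. The
classification is proved in Section~\ref{sec:iso}.

\section{Preliminaries}
\label{sec:prelim}

Let $a>b>c>0$, $A=\operatorname{diag}(a^{-2},b^{-2},c^{-2})$ and
\[
M=\{X=(x,y,z)\in\mathbb{R}^3:\ip{AX,X}=1\}.
\]
We write $K$ for the Gauss curvature, $|\cdot|$ for the area, $P$ for the
perimeter, and $\beta=|M|$. The reflections $R_x,R_y,R_z$ change the sign of
one coordinate. Their mirrors $\Ga_x,\Ga_y,\Ga_z$ in $M$ are closed geodesics
and lines of curvature. We also set
\[
o=(a,0,0),\qquad \iota=R_yR_z,\qquad Q=M\cap\{x,y,z>0\}.
\]
The derivative of a function $f$ along a vector $v$ is denoted by $f_v$.

\subsection{The Joachimsthal tensor}
We recall some classical facts (see~\cite[\S3.5]{k}). The elliptic coordinates
$\la\in[b^2,a^2]$ and $\mu\in[c^2,b^2]$ satisfy
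\begin{equation}
\label{eq:yz}
y^2=\frac{b^2(\la-b^2)(b^2-\mu)}{(a^2-b^2)(b^2-c^2)},\qquad
z^2=\frac{c^2(\la-c^2)(\mu-c^2)}{(a^2-c^2)(b^2-c^2)},
\end{equation}
\[
\sg:=\la+\mu=a^2+b^2+c^2-|X|^2,\qquad K=\frac{(abc)^2}{(\la\mu)^2}.
\]
They are analytic except at the four umbilics $\la=\mu=b^2$, which lie on
$\Ga_y$. Their gradients are orthogonal, and
\begin{equation}
\label{eq:grad}
|\nabla\la|^2=\frac{4w_1q_1}{\la-\mu},\qquad
|\nabla\mu|^2=\frac{4w_2q_2}{\la-\mu},
\end{equation}
where
\[
q_1=(\la-b^2)(\la-c^2),\quad q_2=(b^2-\mu)(\mu-c^2),\quad
w_1=\frac{a^2}{\la}-1,\quad w_2=\frac{a^2}{\mu}-1.
\]
In $Q$ we have $q_1,q_2>0$ and $0<w_1<w_2$. There we let $e_1,e_2$ be the unit
vectors in the directions of $\nabla\la,\nabla\mu$.

The analytic tensor $S(v,w)=\la\mu\ip{Av,w}$ on $M$ has eigenvalue $\mu$ on
$e_1$ and $\la$ on $e_2$. So its trace is $\sg$, and for orthonormal $v,w$,
\begin{equation}
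\label{eq:offdiag}
S(v,w)^2=(\la-S(v,v))\,(S(v,v)-\mu).
\end{equation}
The Euclidean derivative of a tangent field is
\begin{equation}
\label{eq:gauss}
\overline\nabla_vw=\nabla_vw-K\,S(v,w)\,AX.
\end{equation}
Joachimsthal's theorem says that $j=S(T,T)$ is constant along any geodesic
with unit tangent $T$. By \eqref{eq:gauss}, along that geodesic
\begin{equation}
\label{eq:sturm}
x''+\frac{j}{a^2}Kx=0,\qquad y''+\frac{j}{b^2}Ky=0,\qquad
z''+\frac{j}{c^2}Kz=0.
\end{equation}

\begin{lemma}
\label{le:identities}
Let primes denote derivatives with respect to arc-length.
\begin{itemize}
\item[i)] Along a geodesic with unit tangent $T$ and unit normal $n$, the
function $Y=S(T,n)$ satisfies
\[
Y'=-\tfrac12\sg_n,\qquad Y''+KY=0,\qquad jK_n=4KY'+K'Y.
\]
\item[ii)] Along a curve with unit tangent $T$, unit normal $e$ and
$\nabla_TT=-he$, where $h$ is constant, the function $Z=S(T,e)$ satisfies
\begin{equation}
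\label{eq:Z}
Z''+(K+4h^2)Z=-\tfrac32\,h\,\sg'.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Joachimsthal's theorem means that $(\nabla_vS)(v,v)=0$ for all $v$. Taking
traces and polarizing, we get for any orthonormal pair $T,n$
\[
(\nabla_nS)(T,T)=\sg_n,\qquad (\nabla_TS)(T,n)=-\tfrac12\sg_n.
\]
By \eqref{eq:gauss}, $\nabla^2\sg=2KS-2\ip{\cdot,\cdot}$. The first two
identities in i) follow. For $\delta=\det S=\la\mu$, the same formulas give
\[
\delta_T=j\sg_T+Y\sg_n,\qquad \delta_n=(\sg-j)\sg_n+Y\sg_T.
\]
Hence $j\delta_n-Y\delta_T=\delta\sg_n=-2\delta Y'$. This is the third
identity, because $K\delta^2$ is constant.

In ii), put $J=S(T,T)$. Then $J'=-2hZ$, $(\sg_e)'=2KZ+h\sg'$ and
$Z'=-\frac12\sg_e+h(2J-\sg)$. Differentiating the last equality gives
\eqref{eq:Z}.
\end{proof}

\subsection{First properties of isoperimetric regions}
Let $I(t)$ be the least perimeter of a set of area $t$ in $M$. The following
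facts hold on any analytic sphere with $K>0$ (see~\cite{bp},~\cite{mj}). The
function $I$ is continuous, strictly concave and symmetric about $\beta/2$, so
it is strictly increasing on $[0,\beta/2]$. Isoperimetric regions exist for
each $t\in(0,\beta)$. Up to a null set, each of them is an open disk bounded by
one analytic simple closed curve with constant geodesic curvature $h$, computed
with respect to the inner normal. The number $h$ lies between the one-sided
derivatives of $I$ at $t$, so $h>0$ when $t<\beta/2$.

We call a set \emph{polarized} if changing the sign of a negative coordinate of
any of its points gives another point of the set.

\begin{lemma}
\label{le:basic}
A closed curve in $M$ containing two antipodal points has length at least
$I(\beta/2)$. If $\Om$ is an isoperimetric region with $|\Om|<\beta/2$, then
$\overline\Om\cap(-\overline\Om)=\emptyset$, and $\Om$ becomes polarized after
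applying some of the reflections $R_x,R_y,R_z$.
\end{lemma}

\begin{proof}
Take a shortest segment among all those joining antipodal points. It meets its
antipodal image only at the endpoints, so together they form a simple closed
curve. The antipodal map has no fixed points, and therefore exchanges the two
disks bounded by this curve. This proves the first claim. It follows that
$\ga=\ptl\Om$ does not meet $-\ga$. Since $\Om$ and $-\Om$ have the same area,
less than $\beta/2$, their closures are disjoint.

If $R_x\ga=\ga$, then $R_x\Om=\Om$. Otherwise $\ga\cap R_x\ga$ is finite.
Consider the set which equals $\Om\cup R_x\Om$ in $\{x>0\}$ and
$\Om\cap R_x\Om$ in $\{x<0\}$. It has the same area and perimeter as $\Om$. So
its boundary is an analytic simple closed curve contained in $\ga\cup R_x\ga$,
and the set is $\Om$ or $R_x\Om$. The same holds for $R_y$ and $R_z$, and the
three reflections commute.
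\end{proof}

\section{Parallel curves}
\label{sec:parallel}

Let $W\subset M$ be either an open disk bounded by a curve of constant geodesic
curvature, or $M\setminus\{o\}$. Assume that $W$ is invariant under two of the
three reflections, $R'$ and $R''$, with mirrors $\Ga'$ and $\Ga''$. These cut
$W$ into four congruent open triangles. Fix one of them, $\Delta$.

A \emph{ray} is a geodesic which leaves $\ptl W$ orthogonally towards
$\overline\Delta$. We label the rays by $\theta\in[0,1]$, proportionally to
arc-length in $\ptl W$ (to the angle, if $\ptl W=\{o\}$), so that the ray
$\theta=0$ lies in $\Ga'$. Let $r$ be arc-length along the rays, and write
$\ptl_\theta=Gn$, where $n$ is a unit normal to the ray and $G>0$ for small
$r>0$. For functions of $(r,\theta)$, a prime means $\ptl/\ptl r$. Then
$G''+KG=0$, and $\kappa=G'/G$ is the geodesic curvature of the parallel curves
$r=\text{const}$. For $0<\theta<1$, we let the ray end at the first time
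$\rho(\theta)>0$ at which it meets $\Ga'\cup\Ga''$. This time is finite and
continuous in $\theta$, by \eqref{eq:sturm}.

We say that $W$ is \emph{monotone from $\Ga'$} if the following hold for
$0<\theta<1$:
\begin{itemize}
\item[(a)] $G>0$ and $\kappa_\theta>0$ when $0<r\leq\rho(\theta)$;
\item[(b)] $(r,\theta)$, $0<r<\rho(\theta)$, are coordinates on $\Delta$, and
$r$ is the distance to $\ptl W$;
\item[(c)] the rays end on $\Ga'\setminus\Ga''$, and $d\rho/d\theta>0$.
\end{itemize}

\begin{lemma}
\label{le:cut}
If $G>0$ whenever $0<\theta<1$ and $0<r\leq\rho(\theta)$, then (b) holds. If
in addition these rays all end on $\Ga'\setminus\Ga''$, and never orthogonally,
then (c) holds.
\end{lemma}

\begin{proof}
A ray meets its mirror image at time $\rho$, so it cannot minimize the distance
to $\ptl W$ any longer. Suppose that some ray has its cut point before time
$\rho$. This point lies in $\Delta$ and is not focal, so a second minimizing
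ray reaches it. The ray whose parameter is the mean of these two is confined
between them up to its cut point. Hence it shares that point with another ray
of the same interval. Repeating this, we find pairs of arbitrarily close rays
which meet, and in the limit a focal point before time $\rho$. This
contradiction proves (b).

The endpoint of a ray moves with velocity $(d\rho/d\theta)\,\ptl_r+Gn\neq0$.
Under the second hypothesis, this shows that $d\rho/d\theta$ never vanishes.
The rays are disjoint in $\Delta$, so the endpoint moves along $\Ga'$ away from
$\ptl W$. For small $\theta$ the ray points almost in that direction, and
therefore $d\rho/d\theta>0$.
\end{proof}

To check (a), put $Y=S(\ptl_r,n)$ and
\[
B=j\,(GG'_\theta-G'G_\theta)=jG^2\kappa_\theta,\qquad \omega=G'Y-GY'.
\]
By Lemma~\ref{le:identities}, $\omega$ is constant along each ray, and
$(Y/G)'=-\omega/G^2$. Differentiating $G''+KG=0$ with respect to $\theta$ and
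using the same lemma, we obtain
\begin{equation}
\label{eq:Bprime}
B'=-jG^3K_n=3\omega KG^2-(KG^3Y)'.
\end{equation}
Since $\ptl W$ has constant curvature or is a point, $B(0)=0$. Thus
\begin{equation}
\label{eq:B}
B(r)=3\omega\int_0^rKG^2\,dr-\big[KG^3Y\big]_0^r.
\end{equation}

\begin{lemma}
\label{le:halves}
The half $\{z>0\}$ of $M$ is monotone from $\Ga_y$. The halves $\{y>0\}$,
$\{x>0\}$ and $\{x<0\}$ are monotone from $\Ga_z$.
\end{lemma}

\begin{proof}
By symmetry we may take $\Delta=Q$. Along a ray, $G$ and the two coordinates
which do not vanish on $\ptl W$ start with positive value and zero derivative.
For $\{z>0\}$ we have $j>b^2$, so \eqref{eq:sturm} and Sturm's comparison
theorem show that $y$ vanishes before $x$ and before $G$. In the other cases
$j>c^2$, and $z$ vanishes first.

In every case $|X|$ decreases along $\ptl W$ as $\theta$ increases, with
nonzero derivative. So $Y(0)=0$, $Y'(0)<0$ and $\omega>0$. Hence $Y<0$ on
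$(0,\rho]$, and $B>0$ there by \eqref{eq:B}. As $Y(\rho)\neq0$, the ray does
not end in a principal direction, and Lemma~\ref{le:cut} applies.
\end{proof}

\section{Symmetric caps}
\label{sec:caps}

\subsection{Construction}
Let $r_y,r_z$ be the distances to $\Ga_y,\Ga_z$. They are analytic in $Q$ by
Lemma~\ref{le:halves}, and we call the corresponding rays $y$-rays and
$z$-rays. In this subsection $(r,\theta)$ are the coordinates with $r=r_z$. For
both families $\kappa<0$ in $Q$, since $K>0$.

The function $r_y$ is concave along geodesics in $\{y>0\}$, because $K>0$ and
$\Ga_y$ is a geodesic. On a $z$-ray extended across $\Ga_z$ it is even, so it
is nonincreasing along the $z$-ray. No $y$-ray meets $\Ga_z$ orthogonally.
Hence the two families are nowhere tangent in $Q$, and $r_y$ has negative
second and first derivatives along the $z$-rays in $Q$. Consequently
\[
\nabla r_y=-\cos\chi_0\,\ptl_r+\sin\chi_0\,n,\qquad 0<\chi_0<\pi/2,
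\]
where the sign of the second term is read off near $o$. A unit vector
$e=\sin\chi\,\ptl_r+\cos\chi\,n$ will be called \emph{admissible} if
$0<\chi<\chi_0$. This says that
\[
\psi_z=\ip{e,\nabla r_z}=\sin\chi\quad\text{and}\quad
\psi_y=\ip{e,\nabla r_y}=\sin(\chi_0-\chi)
\]
are both positive, a condition which is symmetric in $y$ and $z$.

Fix $p\in Q$, an admissible $e$ at $p$, and $h\geq0$. Consider the curve
through $p$ with normal $e$, tangent $T=\cos\chi\,\ptl_r-\sin\chi\,n$ and
$\nabla_TT=-he$. Parametrized by $r$, it satisfies
(compare~\cite[Prop.~1.1]{r})
\begin{equation}
\label{eq:system}
\frac{d\psi_z}{dr}=h-\kappa(r,\theta)\,\psi_z,\qquad
\frac{d\theta}{dr}=-\frac{\psi_z}{G(r,\theta)\sqrt{1-\psi_z^2}}.
\end{equation}
We follow it with $r$ decreasing, until $r=0$ or $\psi_z=0$. In this direction
$\psi_z$ decreases and $\theta$ increases. The system is cooperative, because
$\kappa_\theta>0$. So, if we increase $h$ or decrease the initial angle $\chi$,
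then $\psi_z$ and $\theta$ become strictly smaller at each later value of $r$.
The $y$-ray through $p$ is the solution with $h=0$ and $\chi=\chi_0$, and it
reaches $\Ga_z$ with $\theta<1$. By comparison, none of our curves leaves $Q$
before $r=0$.

There are three possibilities:
\begin{itemize}
\item[(1)] the curve reaches $\Ga_z$ with $\psi_z>0$;
\item[(2)] it reaches $\Ga_z$ with $\psi_z=0$, that is, orthogonally;
\item[(3)] $\psi_z$ vanishes at a point of $Q$.
\end{itemize}
The first occurs for $h=0$. The third occurs for $h>\sin\chi/r(p)$, since
$d\psi_z/dr\geq h$. Both are open conditions on $(p,\chi,h)$. By comparison,
(2) occurs for exactly one value $h=H_z(p,\chi)>0$, with (1) for smaller $h$
and (3) for larger $h$. The function $H_z$ is continuous, strictly increasing
in $\chi$, and tends to $0$ as $\chi\to0$.

Exchanging $y$ and $z$, and following the curve in the opposite direction, we
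get a continuous function $H_y(p,\chi)>0$. It is strictly decreasing in $\chi$
and tends to $0$ as $\chi\to\chi_0$. Hence
\begin{equation}
\label{eq:shoot}
H_z(p,\chi)=H_y(p,\chi)
\end{equation}
has a unique solution $\chi$, which depends continuously on $p$.

Call \emph{quarter} an arc in $Q$ with constant curvature $h>0$ and everywhere
admissible normal $e$, which joins $\Ga_z$ to $\Ga_y$ and meets both
orthogonally. The solution of \eqref{eq:shoot} gives a quarter. Indeed, on the
way from $p$ to $\Ga_z$ we have $\psi_z>0$. As long as $e$ is admissible,
$r_y$ increases on that way, and so does $\psi_y$ by the analogue of
\eqref{eq:system}. Thus $e$ stays admissible, and the same holds on the way to
$\Ga_y$. So exactly one quarter passes through each point of $Q$. It is
embedded, since $r$ is monotone along it. With its mirror images it bounds an
open disk around $o$, whose closure lies in $\{x>0\}$. We call this disk a
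\emph{cap}.

\begin{lemma}
\label{le:family}
For each $t\in(0,\beta/2)$ there is exactly one cap $C_t$ of area $t$. The caps
increase with $t$. If $C_{\beta/2}=M\cap\{x>0\}$, the curves $\ptl C_t$ depend
continuously on $t\in(0,\beta/2]$ in the smooth topology. As $t\to0$ they
shrink to $o$, and converge to a circle after rescaling.
\end{lemma}

\begin{proof}
Distinct quarters are disjoint in $Q$, so distinct caps are nested and have
different areas. The area of the cap through $p$ is continuous in $p$, and
strictly monotone on a short segment transversal to a quarter. So the areas
fill an open interval, on which $\ptl C_t$ varies continuously. Each point of
$Q$ is inside some cap and outside another one, so the interval is
$(0,\beta/2)$.

The lengths of the quarters are bounded, because $r$ and $\theta$ are monotone
along them and $G\leq G|_{r=0}$. By the Gauss--Bonnet theorem,
$hP(C_t)=2\pi-\int_{C_t}K$. At either end of the interval, any limit of
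quarters lies in $\ptl Q$. As $t\to\beta/2$ we have $h\to0$. The limit is then
a geodesic arc orthogonal to $\Ga_z$ and $\Ga_y$, that is, the side of $Q$ on
$\Ga_x$. As $t\to0$ we have $hP(C_t)\to2\pi$. Since $\ptl Q$ contains no arc of
positive geodesic curvature, $P(C_t)\to0$, and the last claim follows.
\end{proof}

\subsection{The shape of a cap}
We parametrize a quarter by arc-length from $\Ga_z$ to $\Ga_y$. As before, $T$
is its tangent, $e$ its outer normal and $Z=S(T,e)$. Let $j=S(e,e)$ be the
Joachimsthal constant of the normal geodesic.

\begin{lemma}
\label{le:shape}
At the interior points of a quarter we have
\[
e=\cos\phi\,e_1+\sin\phi\,e_2,\qquad T=-\sin\phi\,e_1+\cos\phi\,e_2,\qquad
0<\phi<\pi/2.
\]
In particular $Z>0$. Moreover,
\begin{equation}
\label{eq:shape}
\frac{z_e}{z}\leq h\leq\frac{y_e}{y},\qquad \sg'>0,\qquad
Z^2<(b^2-j)(j-c^2),
\end{equation}
and so $c^2<j<b^2$.
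\end{lemma}

\begin{proof}
Define $\phi$ continuously by the displayed formulas, with $\phi=0$ on $\Ga_z$.
Then $Z=(\la-\mu)\sin\phi\cos\phi$. We first prove \eqref{eq:shape} assuming
that $Z\geq0$ on the quarter, so that $0\leq\phi\leq\pi/2$.

By \eqref{eq:gauss}, the vector $hX-e\in\mathbb{R}^3$ satisfies
\[
(hX-e)'=KZ\,AX.
\]
Its third component vanishes at the initial point, and its second component
vanishes at the final point. Both are nondecreasing, which gives the first part
of \eqref{eq:shape}. Now \eqref{eq:yz} yields
\[
0\geq\frac{z_e}{z}-\frac{y_e}{y}=\frac{b^2-c^2}{2}
\Big(\frac{|\nabla\mu|\sin\phi}{q_2}-\frac{|\nabla\la|\cos\phi}{q_1}\Big).
\]
By \eqref{eq:grad}, $w_2q_1\sin^2\phi\leq w_1q_2\cos^2\phi$. As $0<w_1<w_2$, we
deduce that
\begin{equation}
\label{eq:angle}
q_1\sin^2\phi<q_2\cos^2\phi.
\end{equation}
Hence $\sg'=|\nabla\mu|\cos\phi-|\nabla\la|\sin\phi>0$. The expression
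$(b^2-j)(j-c^2)-(\la-j)(j-\mu)$ is affine in $j$, with values $q_2$ at $\mu$
and $-q_1$ at $\la$. Since $j=\mu\cos^2\phi+\la\sin^2\phi$, it is positive by
\eqref{eq:angle}. With \eqref{eq:offdiag}, this completes \eqref{eq:shape}.

The function $Z$ vanishes at both ends of every quarter. Consider the set of
$t\in(0,\beta/2)$ for which $Z>0$ in the interior and $Z'\neq0$ at both ends.
This set is open. It contains all small $t$: after rescaling the parameter to
$[0,\pi/2]$, $Z$ converges in $C^1$ to $(b^2-c^2)\sin s\cos s$ as $t\to0$. At a
limit point of the set we have $Z\geq0$, so the right side of \eqref{eq:Z} is
negative in the interior. If $Z$ and $Z'$ vanished at the same point, variation
of constants would give $Z<0$ at nearby interior points. So the set is also
closed, and it is the whole interval.
\end{proof}

The next result is the key to the symmetrization.

\begin{proposition}
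\label{prop:monotone}
The sets $C_t$ and $M\setminus\overline{C_t}$, for $0<t\leq\beta/2$, and the
set $M\setminus\{o\}$ are monotone from $\Ga_z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:halves} we may assume $t<\beta/2$. We take
$\Delta\subset\{y,z>0\}$ and $0<\theta<1$. In all cases $c^2<j<b^2$. A geodesic
orthogonal to $\Ga_z$ has $j\geq b^2$, so no ray is orthogonal to $\Ga_z$.

\emph{Outward rays.} At $r=0$ we have $z'/z\leq G'/G\leq y'/y$ by
\eqref{eq:shape}. For $M\setminus\{o\}$, the three functions $z,G,y$ vanish at
$r=0$. In both cases \eqref{eq:sturm} and Sturm's theorem show that $z$ has a
positive zero before $y$ and $G$ do. So Lemma~\ref{le:cut} applies, and it
remains to prove that $B>0$.

We have $Y(0)>0$ and $Y'(0)=-\sg_n/2\leq0$, by Lemma~\ref{le:shape}, or
directly at $o$. Thus $\omega>0$ and $Y/G$ is decreasing. On the initial
interval where $Y>0$, it is strictly concave, so $\sg_n=-2Y'>0$ for $r>0$. On
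that interval we also have $\mu_n>0$ for $0<r<\rho$. This is true for small
$r$, and $\mu_n=0$ would make $n$ a principal direction, since
$\nabla\mu\neq0$ in $\{y,z>0\}$. Therefore
\[
(\la\mu)_n=\mu\,\sg_n+(\la-\mu)\,\mu_n>0.
\]
So $K_n<0$, and $B>0$ on this interval by \eqref{eq:Bprime}. Where $Y\leq0$,
formula \eqref{eq:B} gives $B>0$ directly.

\emph{Inward rays.} Put $Z=-Y$, which agrees with the previous $Z$ at $r=0$.
Then $Z(0)>0$, $Z'(0)=\sg_n/2>0$ and $G'(0)<0$, so $\omega=GZ'-G'Z>0$.
Initially $\la$ and $\mu$ decrease along the ray, $\mu<j$ and $\mu_n>0$. In $Q$
the signs of $\la'$, $\mu'$ and $\mu_n$ can change only where $Z=0$. But
$Z^2=(\la-j)(j-\mu)$ and $\la\geq b^2>j$. So these signs persist on
$[0,\rho)$. Thus $K$ is increasing, and $Z$ is positive and strictly concave on
$[0,\rho]$.

We claim that $Z>Z(0)$ on $(0,\rho]$. If the ray ends on $\Ga_z$, then
$\mu=c^2$ there, and by \eqref{eq:shape}
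\[
Z(\rho)^2\geq(b^2-j)(j-c^2)>Z(0)^2.
\]
The claim follows by concavity. Otherwise the ray ends at a non-umbilic point
with $\la=b^2$. There $\nabla\la=0$, so $2Z'(\rho)=\mu_n\geq0$, and $Z$ is
increasing. This proves the claim.

Let $F(\theta)$ be the first zero of $G$, and let $0<r\leq\min(F,\rho)$. We
have $G'<0$ on $[0,r]$. Using \eqref{eq:B} and $K\geq K(0)$,
\begin{align*}
\frac{B(r)}{K(0)}&\geq3\omega\int_0^rG^2+\big[G^3Z\big]_0^r=4\int_0^rG^3Z'\\
&=4G(r)^3\big(Z(r)-Z(0)\big)-12\int_0^rG^2G'\big(Z-Z(0)\big)>0.
\end{align*}

Next we show that $F>\rho$. The set $\mathcal F=\{F\leq\rho\}$ is closed in
$(0,1)$. On it, $B(F)=-jG'G_\theta>0$, so $dF/d\theta=-G_\theta/G'>0$. The
focal point $f(\theta)$ has velocity $(dF/d\theta)\,\ptl_r$. Thus, when
$\theta$ decreases, $f$ moves in the backward direction of the ray. If
$F=\rho$, this takes it transversally into $Q$. So $F<\rho$ immediately to the
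left of each point of $\mathcal F$. If $\mathcal F$ is not empty, it therefore
contains an interval $(0,\theta_1]$, on which $\mu(f(\theta))$ is nonincreasing
and not constant. However, $\mu(f(\theta))$ lies between $c^2$ and the value of
$\mu$ at the origin of the ray, which tends to $c^2$ as $\theta\to0$. This is a
contradiction. So (a) holds, and Lemma~\ref{le:cut} gives (b).

Finally, suppose that some ray ends on $\Ga_y$. By (b), so do all rays with
larger $\theta$, and their endpoints move away from $o$ along the arc
$\la=b^2$. This is the direction of $\nabla\mu$, while $\mu$ decreases along
the rays. Hence $\rho$ is nonincreasing near $\theta=1$, with some limit
$\rho_1$. From $y(\rho(\theta),\theta)=0=y(\rho(\theta),1)$ we get
$y_\theta(\rho_1,1)=0$, that is, $G(\rho_1,1)=0$. But
\[
G(\rho_1,\theta)=G|_{r=0}\,\exp\int_0^{\rho_1}\kappa(r,\theta)\,dr
\]
is positive and nondecreasing in $\theta$ near $1$, by (a). This contradiction
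shows that all rays end on $\Ga_z\setminus\Ga_y$, and Lemma~\ref{le:cut}
gives (c).
\end{proof}

\section{Symmetrization along parallel curves}
\label{sec:sym}

Let $W$ be monotone from $\Ga'$, with the notation of
Section~\ref{sec:parallel}. Let $\Sigma_r\subset\overline W$ be the set of
points at distance $r$ from $\ptl W$. For $0<r<\sup\rho$ it is a closed curve
made of four congruent arcs. The arc in $\overline\Delta$ is given by
$\theta_0(r)\leq\theta\leq1$, where the continuous function $\theta_0$ is zero
for $r\leq\rho(0^+)$ and is the inverse of $\rho$ afterwards.

Let $\ga\neq\ptl W$ be a simple closed curve with nonzero constant geodesic
curvature, let $V$ be a component of $M\setminus\ga$, and put $D=V\cap W$. We
assume that
\begin{equation}
\label{eq:disjoint}
D\cap R'R''D=\emptyset.
\end{equation}
By analyticity, $\ga$ meets $\ptl W$ and the mirrors in finitely many points.
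Inside the four triangles $r|_\ga$ is analytic. It is not constant on any arc,
because $\kappa_\theta>0$. So $\ga\cap\Sigma_r$ is always countable, and
\[
\ell(r)=\tfrac12\operatorname{length}(V\cap\Sigma_r)
\]
is continuous, by dominated convergence. By \eqref{eq:disjoint}, $\ell(r)$ is
at most a fourth of the length of $\Sigma_r$. Let $r_D=\sup_Dr$, with $r_D=0$
if $D$ is empty. We define a continuous function $\vt(r)\in[\theta_0(r),1]$ on
$[0,r_D]$, and a number $\alpha(D)$, by
\begin{equation}
\label{eq:vt}
\int_{\theta_0(r)}^{\vt(r)}G(r,\theta)\,d\theta=\ell(r),\qquad
\alpha(D)=\sup\vt.
\end{equation}
When $\ptl W=\{o\}$ we omit $r=0$, and statements about traces on $\ptl W$ are
to be ignored. Note that $\vt(r_D)=\theta_0(r_D)$, and that $\alpha(D)=0$
exactly when $D$ is empty.

\begin{lemma}
\label{le:sym}
Assume also that $D\neq\emptyset$ and that $\ga$ meets $\ptl W$. Then there is
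an $R'$-invariant set $D^*\subset\overline{\Delta\cup R'\Delta}$ such that:
\begin{itemize}
\item[i)] $|D^*|\geq|D|$;
\item[ii)] the trace of $D^*$ on $\ptl W$ consists of the arc
$\theta\leq\alpha(D)$ and its image under $R'$;
\item[iii)] the perimeter of $D^*$ inside $W$ is at most the length of
$\ga\cap W$, and equality implies $R'\ga=\ga$.
\end{itemize}
If $\ptl W$ is a curve and $V$ contains half of its length, then $\alpha(D)=1$
and we can take $|D^*|=|D|$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ consist of $0$, $\rho(0^+)$, $r_D$, the values of $r$ on
$\ga\cap W\cap(\Ga'\cup\Ga'')$, and the critical values of $r|_\ga$ in the four
triangles. This set is closed and countable. Let
$r\in(0,r_D)\setminus\mathcal E$. The curve $\Sigma_r$ meets $D$, because $V$
is connected and its closure meets $\ptl W$. It is not contained in $D$, by
\eqref{eq:disjoint}. So $\ga$ crosses it transversally at $k\geq2$ points,
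which are the endpoints of the arcs of $D\cap\Sigma_r$. At the $i$-th point put
$m_i=\pm G\,d\theta/dr$, with the sign chosen so that $m_i>0$ when the endpoint
moves into its arc as $r$ increases. Then
\begin{equation}
\label{eq:length}
\operatorname{length}(\ga\cap W)=\int_0^{r_D}\sum_{i=1}^k\sqrt{1+m_i^2}\,dr.
\end{equation}

Let $\varepsilon$ be the number of points of $\Sigma_r\cap\Ga'$ in $D$. By
\eqref{eq:disjoint}, $\varepsilon\leq1$. We differentiate $2\ell$ from its
definition and from \eqref{eq:vt}:
\begin{align*}
2\ell'&=\int_{D\cap\Sigma_r}\kappa-\sum m_i
        -2\varepsilon\,G(r,\theta_0)\,\theta_0',\\
2\ell'&=2\int_{\theta_0}^{\vt}\kappa G\,d\theta+2G(r,\vt)\,\vt'
        -2G(r,\theta_0)\,\theta_0'.
\end{align*}
Therefore
\begin{equation}
\label{eq:slope}
-2G(r,\vt)\,\vt'=\sum m_i-\eta,
\end{equation}
where
\[
\eta=\Big(\int_{D\cap\Sigma_r}\kappa
     -2\int_{\theta_0}^{\vt}\kappa G\,d\theta\Big)
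     +2(1-\varepsilon)\,G(r,\theta_0)\,\theta_0'.
\]
Of the four points of $\Sigma_r$ with a given $\theta$, at most two lie in $D$.
Since $\kappa$ is strictly increasing in $\theta$, \eqref{eq:vt} shows that the
term in parentheses is nonnegative. It vanishes only if, almost everywhere, the
number of such points is two for $\theta<\vt$ and zero for $\theta>\vt$. In
particular $\eta\geq0$.

Put $\overline\vt(r)=\max_{[r,r_D]}\vt$. Let $\vt^*\leq\overline\vt$ be any
continuous nonincreasing function which is locally constant where
$\vt^*\neq\vt$. It is locally Lipschitz outside $\mathcal E$. As it is monotone
and $\mathcal E$ is countable, it is absolutely continuous. Let $D^*$ be the
union of $\{r<r_D,\ \theta<\vt^*(r)\}\cap\Delta$ and its image under $R'$.
Since $\vt^*(r_D)\leq\theta_0(r_D)$, its perimeter inside $W$ is carried by two
copies of the graph of $\vt^*$. For almost every $r$, either $(\vt^*)'=0$, or
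$\vt^*=\vt$ and $(\vt^*)'=\vt'<0$. By \eqref{eq:slope}, this perimeter is at
most
\[
\int_0^{r_D}\sqrt{4+\big(\textstyle\sum m_i-\eta\big)_+^2}\;dr,
\]
where $(\cdot)_+$ denotes the positive part. By the triangle inequality in the
plane, this is at most \eqref{eq:length}.

Suppose that equality holds. The $m_i$ are nonzero almost everywhere, because
$\ga$ is analytic and not a geodesic. So for almost every $r$ we have $k=2$,
$m_1=m_2>0$ and $\eta=0$. Then $\vt'<0$, and hence $\vt<1$. Thus
$D\cap\Sigma_r$ is a single arc covering $(\theta_0,\vt)$ twice, which means
that it is centered on $\Ga'$. Its endpoints are exchanged by $R'$. So
$\ga\cap R'\ga$ is infinite, and $R'\ga=\ga$. This proves iii).

The choice $\vt^*=\overline\vt$ gives i) and ii), since
$|D|=\int2\ell\,dr$. In the last case of the statement, $\vt(0)=1$. Put
$\underline\vt(r)=\min_{[0,r]}\vt$ and take
\[
\vt^*=\max\big(\underline\vt,\min(\tau,\overline\vt)\big),\qquad
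0\leq\tau\leq1.
\]
These functions have the required properties, and $\vt^*(0)=1$. The area
$|D^*|$ is continuous in $\tau$. It is at most $|D|$ for $\tau=0$ and at least
$|D|$ for $\tau=1$, so it equals $|D|$ for some $\tau$.
\end{proof}

\section{Isoperimetric regions}
\label{sec:iso}

We first see how the boundary of an isoperimetric region can cross the
quarters. Recall that their unit tangent $T$ points from $\Ga_z$ to $\Ga_y$.

\begin{lemma}
\label{le:cross}
Let $\Om$ be a polarized isoperimetric region with $|\Om|<\beta/2$ and boundary
$\ga$. Suppose that $\Om$ is not a cap. Then $T$ points strictly out of
$R_z\Om$ along $Q\cap R_z\ga$, and $-T$ points strictly out of $R_y\Om$ along
$Q\cap R_y\ga$.
\end{lemma}

\begin{proof}
We prove the first claim. The second follows by exchanging $y$ and $z$. Let
$\nu$ be the outer normal of $R_z\Om$, and $h>0$ the curvature of its boundary.
We begin by showing that
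\begin{equation}
\label{eq:acute}
\ip{\nu,\nabla r_z}>0\quad\text{on }Q\cap R_z\ga.
\end{equation}
The closed set $\Lambda=\overline\Om\cap R_z\overline\Om$ is locally convex.
Since $\Om$ is polarized, $\Lambda$ agrees with $R_z\overline\Om$ in
$\{z\geq0\}$, and the folding map $(x,y,z)\mapsto(|x|,|y|,|z|)$ sends $\Lambda$
into itself. Let $p\in Q\cap R_z\ga$. The closed disk $R_z\overline\Om$
contains $p$ and $R_zp$, so $p$ can be joined to $\Ga_z$ within $\Lambda$. Take
a shortest such path. After folding, it lies in $\overline Q$. With its mirror
image it forms a shortest path from $p$ to $R_zp$ in $\Lambda$, which is a
geodesic by local convexity. So the path is orthogonal to $\Ga_z$, and it is
the segment of the $z$-ray up to $p$. This segment lies in $R_z\overline\Om$.
Since $h>0$, it cannot be tangent to the boundary at $p$, and \eqref{eq:acute}
follows.

We may thus write $\nu=\sin\chi'\,\ptl_r+\cos\chi'\,n$ at $p$, with
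$0<\chi'<\pi$, in the frame of the $z$-rays. Let $\chi$ solve
\eqref{eq:shoot}. Then $\ip{\nu,T}=\sin(\chi'-\chi)$. Suppose that this is not
positive. Then $\chi'\leq\chi$, so $\nu$ is admissible. By \eqref{eq:acute},
possibility (3) of Section~\ref{sec:caps} does not occur for $R_z\ga$, and so
$h\leq H_z(p,\chi')$.

The part of $R_z\Om$ in $\{y>0\}$ contains the mirror image of its part in
$\{y<0\}$. Hence $y_\nu\leq0$ at every point of $R_z\ga\cap\Ga_y$. So the curve
cannot reach $\Ga_y$ with $\psi_y>0$, and $h\geq H_y(p,\chi')$. Altogether,
\[
h\leq H_z(p,\chi')\leq H_z(p,\chi)=H_y(p,\chi)\leq H_y(p,\chi')\leq h.
\]
Thus $\chi'=\chi$, and $R_z\ga$ has the same curvature as the quarter through
$p$. It is therefore the boundary of a cap, contrary to the hypothesis.
\end{proof}

We can now prove the classification.

\begin{theorem}
\label{th:main}
Let $M$ be an ellipsoid with semiaxes $a>b>c>0$ and area $\beta$, and let
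$0<t\leq\beta/2$. Then the isoperimetric regions of area $t$ are exactly $C_t$
and $R_xC_t$. Those of area $\beta-t$ are their complements.
\end{theorem}

\begin{proof}
Let $\Om$ be an isoperimetric region with $|\Om|<\beta/2$, and let
$\ga=\ptl\Om$. By Lemma~\ref{le:basic} we may assume that $\Om$ is polarized.
We suppose that it is not a cap and seek a contradiction.

Put $O=\Om\cap\iota\Om$. If $p\in\overline O$ had $x\leq0$, then both $p$ and
$R_x\iota p=-p$ would lie in $\overline\Om$. So $\overline O\subset\{x>0\}$, by
Lemma~\ref{le:basic}. If $\iota\Om=\Om$, then $\Om=O$, and since $\Om$ is
polarized it is invariant under $R_y$ and $R_z$. In that case $\ga$ meets $Q$,
and the two conclusions of Lemma~\ref{le:cross} contradict each other. Hence
\begin{equation}
\label{eq:notsym}
\iota\Om\neq\Om,
\end{equation}
and $\ga\cap\iota\ga$ is finite. We will contradict \eqref{eq:notsym} by
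proving that $\Om$ is invariant under both $R_z$ and $R_y$. In Steps 1 and 2 we
apply Lemma~\ref{le:sym} to the sets of Proposition~\ref{prop:monotone}. There
$R'=R_z$, $R'R''=\iota$ and $D^*\subset\{y\geq0\}$.

\smallskip
\emph{Step 1. If $O\neq\emptyset$, then $R_z\Om=\Om$.}

Take a point of $O$ off the mirrors. Let $p\in Q$ be its image under folding,
and let $C_s$ be the cap with $p\in\ptl C_s$. Since $\Om$ is polarized,
$p\in R_z\Om\cap R_y\Om$. By Lemma~\ref{le:cross}, the quarter cannot leave
$R_z\Om$ on its way from $p$ to $\Ga_z$, and it cannot leave $R_y\Om$ on its
way to $\Ga_y$. If a point of $Q$ lies in $R_z\Om\cup R_y\Om$, then it also
lies in $\Om$, and its whole orbit under $R_y,R_z$ lies in $\Om\cup\iota\Om$.
Hence $\ptl C_s\subset\Om\cup\iota\Om$, except for at most four points.

Consider the open set $U=C_s\setminus(\overline\Om\cup\iota\overline\Om)$. Its
boundary lies in $\ga\cup\iota\ga$, up to finitely many points. It is invariant
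under $\iota$, so the parts of its boundary on $\ga$ and on $\iota\ga$ have the
same length. Therefore $P(\Om\cup U)=P(\Om)$. If $u\in U$ and $-u\in\Om$, then
$\iota u=R_x(-u)\in\Om$, which is false. So $\Om$, $U$, $-\Om$ and $-U$ are
pairwise disjoint, and $|\Om\cup U|\leq\beta/2$. As $I$ is strictly increasing
on $[0,\beta/2]$, we conclude that $U=\emptyset$.

Let $C$ be the union of all the caps $C_s$ obtained in this way. Since
$\overline O\subset\{x>0\}$, it is a cap by Lemma~\ref{le:family}, and
\[
\Om\cap\iota\Om\subset\overline C\subset\overline\Om\cup\iota\overline\Om.
\]
Thus $D_1=\Om\setminus\overline C$ and $D_2=C\setminus\overline\Om$ both
satisfy \eqref{eq:disjoint}. Their traces on $\ptl C$ are complementary, and
each has at most half of the length. So each has exactly half.
Lemma~\ref{le:sym} gives sets $D_1^*$ and $D_2^*$ with $|D_i^*|=|D_i|$, both
with trace $\ptl C\cap\{y\geq0\}$. The set
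\[
\Om^*=(C\setminus R_yD_2^*)\cup D_1^*
\]
has the same area as $\Om$. Its traces on $\ptl C$ from the two sides agree, so
$P(\Om^*)\leq P(\Om)$. Equality must hold, and hence $R_z\ga=\ga$.

\smallskip
\emph{Step 2. If $O=\emptyset$, then $R_z\Om=\Om$.}

Now $o\notin\Om$. If $o\in\ga$, we apply Lemma~\ref{le:sym} with
$W=M\setminus\{o\}$ and $D=\Om$, and put $\Om^*=D^*$.

If $o\notin\overline\Om$, consider for $0<s\leq\beta/2$ the sets
\[
D_s^+=\Om\setminus\overline{C_s},\qquad D_s^-=\Om\cap C_s.
\]
Both satisfy \eqref{eq:disjoint}, and the numbers $\alpha(D_s^\pm)$ are
continuous in $s$. Indeed, by Lemma~\ref{le:family}, $G$, $\rho$ and $r_D$ vary
continuously with $s$. So does $\theta_0$, since $\rho$ is strictly increasing.
The function $\ell$ is jointly continuous in $(s,r)$ by dominated convergence,
because $\ga$ meets each $\Sigma_r$ in a countable set. Then $\vt$ is jointly
continuous by \eqref{eq:vt}.

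For small $s$ we have $\alpha(D_s^-)=0<\alpha(D_s^+)$. For $s=\beta/2$,
polarization gives $R_xD_s^+\subset D_s^-$, so
$\alpha(D_s^+)\leq\alpha(D_s^-)$. Hence the two numbers agree for some $s$.
Both sets are then nonempty. As $\ptl C_s$ is not contained in $\Om$, it meets
$\ga$. Lemma~\ref{le:sym} gives two sets with the same trace on $\ptl C_s$, and
we let $\Om^*$ be their union.

In both cases $P(\Om^*)\leq P(\Om)$. Also $\Om^*\subset\{y\geq0\}$, so
$|\Om|\leq|\Om^*|\leq\beta/2$. By the monotonicity of $I$ the perimeters are
equal, and hence $R_z\ga=\ga$.

\smallskip
\emph{Step 3. $R_y\Om=\Om$.}

We now know that $R_z\Om=\Om$. So $\ga$ meets $\Ga_z$, and $R_xR_y\Om=-\Om$ is
disjoint from $\Om$. By Lemma~\ref{le:halves}, we can apply Lemma~\ref{le:sym}
with $W=\{z>0\}$, $\Delta=Q$, $R'=R_y$ and $D=\Om\cap W$. The set
$D^*\cup R_zD^*$ lies in $\{x\geq0\}$. Its area is between $|\Om|$ and
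$\beta/2$, and its perimeter is at most $P(\Om)$. Once more equality holds, and
$R_y\ga=\ga$.

This contradicts \eqref{eq:notsym}, so $\Om$ is a cap. Since isoperimetric
regions exist and a cap is determined by its area, the theorem is proved for
$t<\beta/2$.

\smallskip
\emph{Step 4. Half of the area.}

This case is the result of~\cite{emmp}, and we include a proof for
completeness. Letting $t\to\beta/2$, we see that $I(\beta/2)$ is the length of
$\Ga_x$. Let $\ga$ bound an isoperimetric region of area $\beta/2$. Two curves
which bisect the area must meet, so $\ga$ meets $-\ga$ and contains two
antipodal points. Choose $a'\in(b,a)$, and map $M$ onto the ellipsoid with
semiaxes $a',b,c$ by scaling $x$. By Lemma~\ref{le:basic} for that ellipsoid,
the image of $\ga$ is at least as long as $\Ga_x$, and hence as $\ga$. But the
scaling strictly shortens every curve on which $x$ is not constant. So
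$\ga=\Ga_x$. Larger areas follow by taking complements.
\end{proof}

\begin{remark}
The curvature $h(t)$ of $\ptl C_t$ is continuous and lies between the one-sided
derivatives of the concave function $I$. It follows that $I$ is of class $C^1$
on $(0,\beta)$, with $I(t)=P(C_t)$ and $I'(t)=h(t)$ for $t\leq\beta/2$. The
caps, and hence the profile, are determined by the system \eqref{eq:system} and
the equation \eqref{eq:shoot}. We do not have a closed formula for them.
\end{remark}

\end{document}
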